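# On the dendroidal definition of weak n-categories and the homotopy hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moerdijk and Weiss defined weak $n$-categories by iterating an enrichment construction on dendroidal sets, and expected that every weak $n$-category can be strictified to one of theirs. We prove that this fails for every $n\ge 4$: the fundamental $n$-groupoid of the 2-sphere is a counterexample. For the homotopy-invariant form of their construction, we determine exactly which higher categories and which simply connected homotopy types occur.

## 1 Introduction

This paper compares the dendroidal definition of weak $n$-categories with the standard one.

A category with set of objects $A$ is an algebra for a coloured operad $\mathrm{As}_A$. One can therefore define categories enriched in any dendroidal set $X$. Moerdijk and Weiss [MW] assemble these into a new dendroidal set $\mathrm{Cat}(X)$, so that the construction can be repeated. Starting from the homotopy-coherent nerve of the category of categories, they define weak $n$-categories as the vertices of
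$$\mathrm{WCat}_n=\mathrm{Cat}^{n-1}(hcN_d(\mathbf{Cat})).$$
They point out that these are of a special kind, and state the expectation that "for any reasonable notion, a weak $n$-category can be 'strictified' to a weak $n$-category in our sense". Lukács [L] proved that for $n=2$ one recovers bicategories. Weiss [W] reports a positive comparison for $n=3$ as well, and leaves open the variants that start from spaces. We know of no earlier result for $n\ge4$.

Many other definitions of higher category are by now known to agree [BSP]. Among them is iterated enrichment in the sense of Gepner and Haugseng [GH, Hau], which we take as our standard. It passes to a completion after each step of the iteration, whereas the dendroidal construction retains a set of objects. The cells of dimension at most $n-2$ in a dendroidal weak $n$-category consequently form a strict $(n-2)$-category. We will show that this is harmless for $n\le3$ and a serious restriction for $n\ge4$.

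The obstruction comes from the Eckmann–Hilton argument. Its effect on *strict* higher groupoids is classical: the simply connected ones model only products of Eilenberg–MacLane spaces. See Brown–Higgins [BH], and Simpson [Si] and Ara [A] for the case of weak inverses. We adapt their argument to a setting in which the top dimensions are weak and the strict part need not be a groupoid.

Before doing so, we have to attach a standard weak $n$-category to a vertex of $\mathrm{WCat}_n$. This takes some care. The operads $\mathrm{As}_A$ have constants, and in the presence of constants the tensor product of dendroidal sets fails the pushout-product axiom (see [HHM]). We therefore work directly with dendrices and use no homotopical property of the tensor product. The tools are the layered forests and layered shuffles of Heuts, Hinich and Moerdijk [HHM]. The comparison then takes the form
$$\{\text{dendroidal weak $n$-categories}\}\longrightarrow\{\text{iconic $n$-categories}\}\longrightarrow\{\text{weak $n$-categories}\},$$
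where the middle term is obtained by iterating homotopy-coherent enrichment with sets of objects. Section 3 constructs the first arrow, Section 4 computes the image of the second, and Section 5 specializes to homotopy types.

## 2 Three notions of higher category

We recall the three notions involved and then state our results. Dendroidal sets and $\infty$-categories are allowed to be large. "Product" always means finite product, except in products of Eilenberg–MacLane spaces.

### 2.1 Dendroidal weak $n$-categories

We follow [MW] and [L]. A tree $T$, which may have nullary vertices, generates an operad $\Omega(T)$ and represents a dendroidal set $\Omega[T]$. The tensor product preserves colimits in each variable and satisfies
$$\Omega[S]\otimes\Omega[T]=N_d(\Omega(S)\otimes\Omega(T)),$$
where the right-hand side is the nerve of the Boardman–Vogt tensor product.

The operad $\mathrm{As}_A$ has colours $A\times A$. It is the symmetrization of the planar operad with one operation
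$$(a_0,a_1),\dots,(a_{k-1},a_k)\longrightarrow(a_0,a_k)$$
for each $k\geq 0$ and each sequence $a_0,\dots,a_k$ in $A$. We write $\mathrm{As}_A$ for its nerve as well.

Let $t$ be an $\Omega(T)$-algebra in sets, with set $A_e$ at the edge $e$. Let $\mathrm{in}(t)$ be the product of the $A_l$ over the leaves $l$ of $T$. An element of $\mathrm{in}(t)$ determines an element of every $A_e$. Hence a map $\alpha:R\to T$ induces a map $\mathrm{in}(\alpha):\mathrm{in}(t)\to\mathrm{in}(\alpha^*t)$.

The dendroidal set $\mathrm{Cat}(X)$ is the dendroidal Grothendieck construction of $A\mapsto\mathrm{Hom}(\mathrm{As}_A,X)$. Explicitly, a $T$-dendrex consists of an algebra $t$ and maps
$$x_\alpha:\mathrm{As}_{\mathrm{in}(\alpha^*t)}\otimes\Omega[R]\longrightarrow X\qquad(\alpha:R\to T)$$
which satisfy, for every $\beta:R'\to R$,
$$x_\alpha\circ(1\otimes\beta)=x_{\alpha\beta}\circ(\mathrm{As}_{\mathrm{in}(\beta)}\otimes1).\tag{1}$$
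Its restriction along $\delta:T'\to T$ consists of $\delta^*t$ and the maps $x_{\delta\alpha}$.

Let $\mathbf K$ be one of two simplicial categories: that of Kan complexes, or $\mathbf{Cat}$, with the nerves of the groupoids of functors and natural isomorphisms as mapping spaces. We regard $\mathbf K$ as a simplicial operad by means of the cartesian product. A $T$-dendrex of $hcN_d(\mathbf K)$ is a map of simplicial operads $W\Omega(T)\to\mathbf K$. Here $W$ replaces each operation by a cube, with one factor $\Delta^1$ for each inner edge of the corresponding subtree.

For $\mathbf{Cat}$, Moerdijk and Weiss use the groupoid interval in place of $\Delta^1$. This gives the same dendroidal set, since its powers are the fundamental groupoids of the cubes. A *dendroidal weak $n$-category* is a vertex of $\mathrm{Cat}^{n-1}(hcN_d(\mathbf{Cat}))$.

### 2.2 Enriched $\infty$-categories

Write $\mathcal S=\mathcal Cat_{(\infty,0)}$ for the $\infty$-category of spaces. We use the following results of [GH], for $\mathcal W=\mathcal Cat_{(\infty,n)}$.

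* The categorical algebras in $\mathcal W$ form an $\infty$-category $\mathrm{Alg}(\mathcal W)$. Taking the space of objects is a cartesian fibration $\mathrm{Alg}(\mathcal W)\to\mathcal S$. For $\mathcal W=\mathcal S$, categorical algebras are Segal spaces.
* The $\infty$-category $\mathcal Cat_{(\infty,n+1)}$ is the full subcategory of complete objects. Its inclusion has a product-preserving left adjoint $c$.
* The unit $x\to cx$ is fully faithful and essentially surjective. A functor between complete objects with these two properties is an equivalence.

Let $\mathcal U$ be the union of the increasing sequence of $\infty$-categories $\mathcal Cat_{(\infty,n)}$. The hom-objects of a space, viewed in $\mathcal U$, are its path spaces. Write $\mathcal Cat\subset\mathcal U$ for the $(2,1)$-category of ordinary categories.

For $\mathcal V$ equal to $\mathbf{Set}$, $\mathcal Cat$ or $\mathcal S$, let $\mathcal U_j(\mathcal V)$ consist of the objects all of whose $j$-fold iterated hom-objects lie in $\mathcal V$. The *weak $n$-categories* are the objects of $\mathcal U_n(\mathbf{Set})=\mathcal U_{n-1}(\mathcal Cat)$. A space is a weak $n$-category precisely if it is an $n$-type. The fundamental $n$-groupoid of a space $X$ is $\tau_{\le n}X$.

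### 2.3 Iconic higher categories

Let $\mathbf D$ be the category of triples $(A,[k],a)$, where $A$ is a set and $a:[k]\to A$ is a sequence. A morphism to $(A',[k'],a')$ is a map $f:A\to A'$ together with an order-preserving map $\varphi:[k']\to[k]$ such that $a'=fa\varphi$. The projection $\mathbf D\to\mathbf{Set}$ is a cocartesian fibration, whose fibre over $A$ is denoted $\Delta_A^{op}$.

Let $\mathcal V$ be a quasi-category with products. Define a simplicial set $\widetilde C(\mathcal V)$ over $N\mathbf{Set}$ by declaring that lifts of a map $B\to N\mathbf{Set}$ are maps
$$B\times_{N\mathbf{Set}}N\mathbf D\longrightarrow\mathcal V.\tag{2}$$
By [HTT, §3.2.2], this is a cartesian fibration with fibres $\mathrm{Fun}(\Delta_A^{op},\mathcal V)$, in which pullback is restriction. Let $C(\mathcal V)$ be the full subcategory of those $(A,x)$ for which all the Segal maps
$$x(a_0,\dots,a_k)\longrightarrow x(a_0,a_1)\times\dots\times x(a_{k-1},a_k)\qquad(k\ge0)$$
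are equivalences. These are the categorical algebras in $\mathcal V$ with a set of objects.

The $\infty$-category $C(\mathcal V)$ again has products, formed by taking the products of the sets of objects and of the hom-objects. The construction $C$ is functorial in product-preserving functors and in natural transformations between them. In particular, $C^m(\mathbf{Set})$ is the category of strict $m$-categories.

For $\mathcal V=\mathbf{Set}$, $\mathcal Cat$ or $\mathcal S$, define product-preserving functors
$$r:C^j(\mathcal V)\longrightarrow\mathcal U_j(\mathcal V)$$
by $r_0=\mathrm{id}$ and $r_j=c\circ C(r_{j-1})$. Every object of $rx$ is equivalent to an object of $x$, and $(rx)(a,b)\simeq r(x(a,b))$.

We call the objects of $C^{n-1}(\mathcal Cat)$ *iconic $n$-categories*, after the iconic tricategories of [Sh] and the iterated icons of [CG].

### 2.4 Main results

Let $\mathcal V$ be the homotopy-coherent nerve of $\mathbf K$, so that $\mathcal V$ is $\mathcal Cat$ or $\mathcal S$. In Section 3 we prove the following.

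**Theorem 2.4.1.** *For $j\ge1$, every vertex $x$ of $\mathrm{Cat}^j(hcN_d\mathbf K)$ canonically determines an object $\bar x$ of $C^j(\mathcal V)$. It has the same objects as $x$, its hom-objects are the $\overline{x(a,b)}$, and its compositions and their coherences are induced by those of $x$.*

We call $r\bar x$ the *underlying higher category* of $x$. The expectation of [MW], applied to the standard notion, says that every weak $n$-category is equivalent to one underlying a dendroidal weak $n$-category.

**Definition 2.4.2.** Every morphism of $\mathcal U$ is *$(-1)$-surjective*. For $k\ge0$, a morphism $f:Y\to Z$ is *$k$-surjective* if it is essentially surjective and all the maps $Y(y,y')\to Z(fy,fy')$ are $(k-1)$-surjective. A *strict $m$-skeleton* of $Y$ is a strict $m$-category $S$ with an $m$-surjective morphism $rS\to Y$.

A map of spaces is $k$-surjective precisely if it is $k$-connected, meaning bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

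**Theorem 2.4.3.** *Let $m\ge0$. An object of $\mathcal U_{m+1}(\mathcal V)$ lies in the essential image of $r:C^{m+1}(\mathcal V)\to\mathcal U_{m+1}(\mathcal V)$ if and only if it has a strict $m$-skeleton. For $m\le1$ this is always the case.*

Thus, for $n\geq 2$, a weak $n$-category comes from an iconic one precisely if it has a strict $(n-2)$-skeleton.

**Theorem 2.4.4.** *Let $m\ge2$. A simply connected space $X$ has a strict $m$-skeleton if and only if there are abelian groups $A_2,\dots,A_m$ and an $m$-connected map*
$$K(A_2,2)\times\dots\times K(A_m,m)\longrightarrow X.$$
*If a connected space has a strict $m$-skeleton, then so does its universal cover.*

Together these give our main result.

**Theorem 2.4.5.** *For $n\ge4$, the fundamental $n$-groupoid of $S^2$ does not underlie any dendroidal weak $n$-category. For $n\ge3$, the space $S^2$ does not underlie any vertex of $\mathrm{Cat}^n(hcN_d\mathbf K)$, where $\mathbf K$ is the category of Kan complexes.*

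Theorem 2.4.5 concerns the dendroidal sets exactly as defined in [MW]. The existence statement in Theorem 2.4.3 concerns $C^{m+1}(\mathcal V)$. We neither claim nor need that every object of this $\infty$-category is of the form $\bar x$.

## 3 The realization of dendroidal $n$-categories

We prove Theorem 2.4.1 by induction on $j$. For the induction to work we must realize all dendrices, together with their products. We first set up the language for this.

### 3.1 Layered forests

Let $\mathbf F$ be the category of finite sets and partial maps. As in [HHM], a simplex
$$I=(I_0\rightharpoonup I_1\rightharpoonup\dots\rightharpoonup I_p)$$
of its nerve determines a layered forest. The set of edges is $\coprod_j I_j$. For $j>0$, each $e\in I_j$ is the output of a vertex $v_e$ whose inputs are the preimages of $e$ in $I_{j-1}$. We allow $v_e$ to be nullary.

Write $T_e(I)$ for the tree consisting of $e$ and everything above it. Its leaves are exactly its edges in $I_0$. For $\psi:[p']\to[p]$ and an edge $e$ of $\psi^*I$, there is a map of trees $T_e(\psi^*I)\to T_e(I)$. It is the evident map on edges, and it sends a vertex to the composite of the vertices between the two relevant levels.

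**Definition 3.1.1.** For a dendroidal set $X$, let $X^\otimes$ be the following simplicial set. A $p$-simplex consists of a $p$-simplex $I$ of $N\mathbf F$ and a dendrex $\xi_e\in X_{T_e(I)}$ for every edge $e$, such that $\xi_e$ restricts to $\xi_{e'}$ whenever $e'$ lies above $e$. Simplicial operators act by restriction along the maps just described.

A vertex of $X^\otimes$ is a finite family of vertices of $X$. Call a 1-simplex *inert* if its partial map is a bijection from its domain of definition to its target, and all of its unary dendrices are degenerate.

**Definition 3.1.2.** A *realization* of $X$ in a quasi-category $\mathcal W$ with products is a map $\rho:X^\otimes\to\mathcal W$ with the following property. Any finite family of inert 1-simplices out of a vertex $(x_e)_{e\in I}$, whose domains of definition partition $I$, is sent to a product cone.

**Lemma 3.1.3.** *The dendroidal set $hcN_d(\mathbf K)$ has a canonical realization in $\mathcal V$.*

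*Proof.* We use the comparison of cubes from [HHM, §6.1]. Consider a $p$-simplex of $hcN_d(\mathbf K)^\otimes$, with objects $x_e$ on its edges. We define a simplicial functor $\mathfrak C[\Delta^p]\to\mathbf K$ sending $j$ to $\prod_{e\in I_j}x_e$.

For $j<j'$, the cube $\mathfrak C[\Delta^p](j,j')$ has one coordinate for each level strictly between $j$ and $j'$. For $e\in I_{j'}$, consider the operation with output $e$ whose inputs are the preimages of $e$ in $I_j$. Its inner edges lie in those intermediate levels. Giving each inner edge the coordinate of its level defines a map of cubes. Applying $\xi_e$ and precomposing with a projection, we obtain
$$\mathfrak C[\Delta^p](j,j')\longrightarrow\mathbf K\Big(\prod_{d\in I_j}x_d,\;x_e\Big).$$
These are the components of the required map.

In both $\mathfrak C$ and $W$, composition inserts a coordinate 1, an inner face inserts a coordinate 0, and a degeneracy takes a maximum or drops an outer coordinate. Hence we have defined a simplicial functor, naturally in $[p]$. Inert 1-simplices are sent to projections. ∎

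### 3.2 The map $\Psi$

Let $X$ be any dendroidal set. A simplex of $\mathrm{Cat}(X)^\otimes$ over $I$ has a set $A_e$ on each edge and a map of sets at each vertex. Putting $A(j)=\prod_{e\in I_j}A_e$ defines a map $\mathrm{Cat}(X)^\otimes\to N\mathbf{Set}$. We will construct a map
$$\Psi:\mathrm{Cat}(X)^\otimes\times_{N\mathbf{Set}}N\mathbf D\longrightarrow X^\otimes .$$

A $p$-simplex of the source consists of:

* a simplex $I$ with dendrices $(t^e,x^e)$ of $\mathrm{Cat}(X)$, of shapes $T_e(I)$;
* a chain $[k_0]\leftarrow\dots\leftarrow[k_p]$ in $\Delta$, with composites $\varphi_j:[k_j]\to[k_0]$;
* a sequence $a:[k_0]\to A(0)$.

Put $L_j=\{1,\dots,k_j\}$. The map $\varphi:[k_j]\to[k_{j-1}]$ gives a partial map $L_{j-1}\rightharpoonup L_j$, sending $i'$ to $i$ when $\varphi(i-1)<i'\le\varphi(i)$. This defines a simplex $L$ of $N\mathbf F$. Let $J=L\times I$ be the levelwise product.

Fix an edge $(i,e)\in J_j$, and abbreviate
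$$S=T_i(L),\qquad T=T_e(I),\qquad U=T_{(i,e)}(J).$$
The leaves of $T$ lie in $I_0$, so $a$ projects to a sequence $a_e:[k_0]\to\mathrm{in}(t^e)$. We define two maps of operads.

The first is $\sigma:\Omega(S)\to\mathrm{As}_{\mathrm{in}(t^e)}$. It sends an edge $h\in L_l$ to the colour
$$\big(a_e\varphi_l(h-1),\,a_e\varphi_l(h)\big).$$
It sends each vertex, with inputs in increasing order, to the corresponding planar operation. If $v_h$ is nullary then $\varphi_l(h-1)=\varphi_l(h)$, and this operation is a unit.

The second is $\theta:\Omega(U)\to\Omega(S)\otimes\Omega(T)$. For operations $v$ and $w$ of the two factors, let $v\otimes w$ denote the common value of the two sides of their interchange relation. Then $\theta$ sends the edge $(h,d)$ to $h\otimes d$, and the vertex $v_{(h,d)}$ to $v_h\otimes v_d$. This is the layered shuffle map of [HHM, §6.2].

Define $\xi_{(i,e)}$ to be the composite
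$$\Omega[U]\xrightarrow{\ \theta\ }\Omega[S]\otimes\Omega[T]\xrightarrow{\ \sigma\otimes1\ }\mathrm{As}_{\mathrm{in}(t^e)}\otimes\Omega[T]\xrightarrow{\ x^e_{\mathrm{id}}\ }X.$$

**Lemma 3.2.1.** *The dendrices $\xi_{(i,e)}$ form a simplex of $X^\otimes$ over $J$, and this assignment is a simplicial map $\Psi$.*

*Proof.* We check both claims at once. Let $\psi:[p']\to[p]$ be any map, possibly the identity. Let $(i',e')$ be an edge of $\psi^*J$ whose image in $J$ equals or lies above $(i,e)$. Use primes for the data attached to $(i',e')$ and to the simplex restricted along $\psi$. There are maps of trees
$$s:S'\to S,\qquad\beta:T'\to T,\qquad u:U'\to U.$$
We have to show that $\xi_{(i,e)}\circ u=\xi'_{(i',e')}$.

The interchange relation gives, in all arities including zero,
$$\big(v\circ(v_h)_h\big)\otimes\big(w\circ(w_d)_d\big)=(v\otimes w)\circ(v_h\otimes w_d)_{h,d}.$$
It follows that $\theta u=(s\otimes\beta)\theta'$.

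The initial sequence of the restricted simplex is the image of $a\varphi_{\psi(0)}$ under $A(0)\to A(\psi(0))$. Therefore $a'_{e'}=\mathrm{in}(\beta)\,a_e\,\varphi_{\psi(0)}$. This shows that $\sigma'$ and $\mathrm{As}_{\mathrm{in}(\beta)}\,\sigma s$ agree on colours. Both preserve the planar structures, so they are equal.

Using (1), we conclude that
$$\begin{aligned}
\xi_{(i,e)}\circ u&=x^e_{\mathrm{id}}\,(1\otimes\beta)\,(\sigma s\otimes1)\,\theta'\\
&=x^e_\beta\,(\mathrm{As}_{\mathrm{in}(\beta)}\sigma s\otimes1)\,\theta'\\
&=x^e_\beta\,(\sigma'\otimes1)\,\theta'=\xi'_{(i',e')}.\qquad∎
\end{aligned}$$

### 3.3 Construction of the realization

**Proposition 3.3.1.** *A realization $\rho$ of $X$ in $\mathcal W$ induces a realization $\rho'$ of $\mathrm{Cat}(X)$ in $C(\mathcal W)$.*

*Proof.* By (2), the composite $\rho\Psi$ corresponds to a map $\rho':\mathrm{Cat}(X)^\otimes\to\widetilde C(\mathcal W)$. On a vertex $(x_e)_{e\in I}$ and a sequence $a_0,\dots,a_k$ in $\prod_eA_e$, the value of $\Psi$ is the family
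$$\big(x_e(a_{i-1,e},a_{i,e})\big)_{(i,e)\in\{1,\dots,k\}\times I}.\tag{3}$$

Consider a 1-simplex of the source of $\Psi$ which is inert in $\mathrm{Cat}(X)^\otimes$ and whose map in $\Delta$ is the inclusion of an interval. Its image under $\Psi$ is inert. Indeed, at each edge of level 1 the trees $S$ and $T$ are unary corollas, and both $\sigma$ and the given $T$-dendrex are degenerate.

Partitioning the family (3) according to $i$ now shows that $\rho'((x_e)_e)$ satisfies the Segal condition. So $\rho'$ lands in $C(\mathcal W)$. Partitioning (3) according to a partition of $I$ shows that the corresponding cone in $C(\mathcal W)$ is a product cone on hom-objects. It is a product cone on sets of objects by construction. ∎

*Proof of Theorem 2.4.1.* Lemma 3.1.3 and Proposition 3.3.1 give a realization of $\mathrm{Cat}^j(hcN_d\mathbf K)$ in $C^j(\mathcal V)$ for each $j$. Let $\bar x$ be its value on the one-element family $(x)$. Formula (3) identifies the hom-objects. By the definition of $\Psi$, the remaining structure is obtained by applying the previous realization to the dendrices of $x:\mathrm{As}_A\to\mathrm{Cat}^{j-1}(hcN_d\mathbf K)$. ∎

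## 4 Strict skeleta

This section proves Theorem 2.4.3. Describing incomplete objects by surjections onto their completions is an idea due to Ayala and Francis [AF]; we give a direct argument for the case we need.

### 4.1 The underlying strict $m$-category

The functor $\mathrm{ob}:C(\mathcal V)\to\mathbf{Set}$ has a left adjoint $d$, given by the initial objects of the fibres. The hom-object $d(A)(a,b)$ is a point if $a=b$ and is empty otherwise. Both functors preserve products, and $c\,d(A)\simeq A$.

For $x\in C^{m+1}(\mathcal V)$, we thus obtain a strict $m$-category $S_x=C^m(\mathrm{ob})(x)$. The counit $d\circ\mathrm{ob}\to\mathrm{id}$ induces a morphism $C^m(d)(S_x)\to x$, and hence a morphism $\varepsilon_x:rS_x\to rx$.

**Proposition 4.1.1.** *The morphism $\varepsilon_x$ is $m$-surjective.*

*Proof.* It is essentially surjective because $S_x$ and $x$ have the same objects. This settles the case $m=0$. For $m>0$, it is given on the hom-object from $a$ to $b$ by $\varepsilon_{x(a,b)}$, which is $(m-1)$-surjective by induction. ∎

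### 4.2 Restriction to a strict skeleton

Let $\mathcal P_m$ be the $\infty$-category of triples $(S,Y,f)$, where $S\in C^m(\mathbf{Set})$, $Y\in\mathcal U_{m+1}(\mathcal V)$ and $f:rS\to Y$. It has products, computed componentwise.

**Proposition 4.2.1.** *There are a product-preserving functor $\Phi_m:\mathcal P_m\to C^{m+1}(\mathcal V)$ and a natural morphism $\gamma_m:r\Phi_m(S,Y,f)\to Y$, which is an equivalence whenever $f$ is $m$-surjective.*

*Proof.* Let $u$ be a map from a set $A$ to the space of objects of $Y$. The cartesian fibration of Section 2.2 provides a morphism $u^*Y\to Y$, where $u^*Y$ has objects $A$ and hom-objects $Y(ua,ub)$. This construction is functorial in $(A,Y,u)$ and preserves products. If $u$ is surjective on components, then $c(u^*Y)\to Y$ is an equivalence. For $m=0$ we may therefore take $\Phi_0(S,Y,f)=f^*Y$.

Let $m>0$. By adjunction, $f$ corresponds to a morphism of categorical algebras $C(r)(S)\to Y$. Write $u$ for its effect on the set $A$ of objects of $S$. The morphism factors functorially as
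$$C(r)(S)\longrightarrow u^*Y\longrightarrow Y,$$
where the first arrow lies over the identity of $A$.

That first arrow, together with $S$ and $u^*Y$, is a functor $\Delta_A^{op}\to\mathcal P_{m-1}$ satisfying the Segal condition. We obtain a product-preserving functor $D:\mathcal P_m\to C(\mathcal P_{m-1})$. Put $\Phi_m=C(\Phi_{m-1})\circ D$, and let $\gamma_m$ be the composite
$$c\,C(r\Phi_{m-1})\,D(S,Y,f)\xrightarrow{\ \gamma_{m-1}\ }c(u^*Y)\longrightarrow Y.$$

Suppose that $f$ is $m$-surjective. Then each $rS(a,b)\to Y(ua,ub)$ is $(m-1)$-surjective, so the first arrow in this composite is an equivalence by induction. The second is an equivalence because $u$ is surjective on components. ∎

*Proof of Theorem 2.4.3.* The first assertion follows from Propositions 4.1.1 and 4.2.1.

Any set of objects of $Y$ meeting all equivalence classes is a strict 0-skeleton. For a strict 1-skeleton, choose in addition, for each pair of these objects, a set of 1-morphisms between them meeting all equivalence classes. This gives a map from a graph $G$ to the underlying $(\infty,1)$-category of $Y$. The inclusion of a one-dimensional simplicial set into the nerve of the category it freely generates is inner anodyne. So the map extends to the free category on $G$, and the extension is 1-surjective. ∎

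## 5 Homotopy types with a strict skeleton

We first relate surjectivity to the connectivity of classifying spaces. We then prove Theorems 2.4.4 and 2.4.5.

### 5.1 Classifying spaces

The following description is standard.

**Lemma 5.1.1.** *The inclusion $\mathcal S\subset\mathcal U$ has a product-preserving left adjoint $\|-\|$. For $x\in C(\mathcal Cat_{(\infty,n)})$, the space $\|cx\|$ is naturally equivalent to the geometric realization of*
$$[p]\longmapsto\coprod_{a_0,\dots,a_p}\|x(a_0,\dots,a_p)\|.\tag{4}$$

*Proof.* Suppose that the left adjoint exists and preserves products on $\mathcal Cat_{(\infty,n)}$. Applying it to hom-objects gives a left adjoint to $\mathrm{Alg}(\mathcal S)\subset\mathrm{Alg}(\mathcal Cat_{(\infty,n)})$. The inclusion of spaces into Segal spaces has geometric realization as its left adjoint. Composing the two gives the left adjoint on $\mathcal Cat_{(\infty,n+1)}$, together with formula (4). It preserves products because geometric realization does, and because every object is of the form $cx$. ∎

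In particular, for a strict $m$-category $S$, the space $\|rS\|$ is the realization of the usual $m$-fold simplicial nerve of $S$.

**Lemma 5.1.2.** *Let $X$ be a space. If $f:Y\to X$ is $k$-surjective, then $\|Y\|\to X$ is $k$-connected.*

*Proof.* We may assume $k\ge0$. We use induction on an $n$ for which $Y$ is an $(\infty,n)$-category, the case $n=0$ being clear.

Choose a set $A$ of objects of $Y$ meeting every equivalence class. Its image meets every component of $X$. By Lemma 5.1.1, the map $\|Y\|\to X$ is the realization of a simplicial map given in degree $p$ by
$$\coprod_{a_0,\dots,a_p}\ \prod_{i=1}^p\|Y(a_{i-1},a_i)\|\longrightarrow\coprod_{a_0,\dots,a_p}\ \prod_{i=1}^pX(fa_{i-1},fa_i).$$
This is a bijection for $p=0$. For $p\ge1$ it is $(k-1)$-connected, by induction. A simplicial map which is $(k-p)$-connected in each degree $p$ has $k$-connected realization [ERW, Lemma 2.4]. ∎

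### 5.2 Proof of the classification

*Proof of Theorem 2.4.4.* For an abelian group $A$ and $2\le k\le m$, let $B^kA$ be the strict $m$-category with one cell in each dimension below $k$, with $A$ as its set of $k$-cells, and with only identities above dimension $k$. All its cells are invertible, so $rB^kA$ is a space. Its iterated hom-objects show that this space is a $K(A,k)$. Since $r$ preserves products, an $m$-connected map as in the theorem is a strict $m$-skeleton of $X$.

Conversely, let $X$ be connected and let $f:rS\to X$ be a strict $m$-skeleton. We will construct a map as in the theorem to the universal cover $\widetilde X$. This proves both remaining assertions.

Choose an object $a$ of $S$. Let $S'\subseteq S$ have $a$ as its only object and $1_a$ as its only 1-cell, and let it contain all higher cells on $1_a$. Thus
$$S'(a,a)(1_a,1_a)=S(a,a)(1_a,1_a)=:N.$$
On the strict $(m-2)$-category $N$, composition along objects and composition along 1-cells have a common unit and satisfy the interchange law. By the Eckmann–Hilton argument they coincide and are commutative. Consequently composition along objects is a strict functor $S'\times S'\to S'$, and it makes $S'$ a commutative monoid in strict $m$-categories.

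The diagonal of the $m$-fold nerve of $S'$ is therefore a simplicial commutative monoid. Its realization $K=\|rS'\|$ is simply connected, by Lemma 5.1.2 applied to the 2-surjective morphism from $rS'$ to the point. A connected, strictly commutative topological monoid is weakly equivalent to a product of Eilenberg–MacLane spaces [Hat, Corollary 4K.7]. Hence
$$K\simeq\prod_{k\ge2}K(A_k,k),\qquad A_k=\pi_kK.$$

The restriction of $f$ to $rS'$ factors through $K$, so it lifts to a morphism $g:rS'\to\widetilde X$. We claim that $g$ is $m$-surjective. It is essentially surjective because $\widetilde X$ is connected. It is essentially surjective on hom-objects because $\Omega\widetilde X$ is connected. On twofold hom-objects it is the morphism
$$rN\longrightarrow\Omega^2\widetilde X\simeq\Omega^2X$$
induced by $f$, which is $(m-2)$-surjective by assumption. This proves the claim.

By Lemma 5.1.2, the map $K\to\widetilde X$ is $m$-connected. So is its restriction to the product of the factors with $k\le m$. ∎

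### 5.3 Some consequences

For $k\ge2$, write $\eta^*:\pi_k\to\pi_{k+1}$ for precomposition with the (suspended) Hopf map.

**Corollary 5.3.1.** *Suppose that a connected space $X$ has a strict $m$-skeleton, with $m\ge2$. Then $\eta^*$ vanishes on $\pi_kX$ for $2\le k\le m$, and $\tau_{\le m}\widetilde X$ is a product of Eilenberg–MacLane spaces.*

*Proof.* By Theorem 2.4.4, every class in these groups comes from a product of Eilenberg–MacLane spaces, where $\eta^*$ is zero. Moreover, the product of the factors with $k<m$ maps by an equivalence to $\tau_{\le m-1}\widetilde X$. The principal fibration $\tau_{\le m}\widetilde X\to\tau_{\le m-1}\widetilde X$ therefore has a section, and so is trivial. ∎

*Proof of Theorem 2.4.5.* Suppose that $\tau_{\le n}S^2\simeq r\bar x$ for a dendroidal weak $n$-category $x$, with $n\ge4$. By Theorems 2.4.1 and 2.4.3, this space has a strict $(n-2)$-skeleton. Corollary 5.3.1 then says that $\eta^*$ vanishes on its second homotopy group. This is false, since the Hopf map generates $\pi_3S^2$.

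For the second assertion, the same argument applies with a strict $(n-1)$-skeleton. ∎

The next two corollaries show that the obstruction is sharp for iconic $n$-categories.

**Corollary 5.3.2.** *Let $k,n\ge2$. Then $\tau_{\le n}S^k$ comes from an iconic $n$-category if and only if $n\le k+1$. In particular, all weak $n$-categories come from iconic ones if and only if $n\le3$.*

*Proof.* If $n\le k+1$, the inclusion of a point is $(n-2)$-connected and is a strict $(n-2)$-skeleton. If $n\ge k+2$, Corollary 5.3.1 excludes such a skeleton, because $\eta$ is nonzero in $\pi_{k+1}S^k$. Now apply Theorem 2.4.3. ∎

**Corollary 5.3.3.** *A simply connected 4-type $X$ comes from an iconic 4-category if and only if $\eta^*:\pi_2X\to\pi_3X$ is zero.*

*Proof.* Necessity follows from Theorem 2.4.3 and Corollary 5.3.1.

For sufficiency, choose a surjection $F\to\pi_2X$ with $F$ free abelian. Model $K(F,2)$ by a weak product of copies of $\mathbb{CP}^\infty$. Its 2-skeleton is a wedge of spheres, which maps to $X$ by the chosen surjection. The 4-cells are attached along Hopf maps and Whitehead products. These vanish in $X$, since
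$$[y,z]=\eta^*(y+z)-\eta^*y-\eta^*z.$$
All remaining cells have dimension at least 6, and $\pi_iX=0$ for $i\geq5$. So the map extends to a 2-connected map $K(F,2)\to X$, and Theorems 2.4.4 and 2.4.3 apply. ∎

The notions for different $n$ are therefore not nested. The 3-type of $S^2$ comes from an iconic 3-category. Regarded as a weak 4-category, it comes from no iconic 4-category, and hence from no dendroidal one.

## References

[A] D. Ara, *Sur les types d'homotopie modélisés par les ∞-groupoïdes stricts*, Theory Appl. Categ. 28 (2013).

[AF] D. Ayala and J. Francis, *Flagged higher categories*, Contemp. Math. 718 (2018).

[BSP] C. Barwick and C. Schommer-Pries, *On the unicity of the theory of higher categories*, J. Amer. Math. Soc. 34 (2021).

[BH] R. Brown and P. J. Higgins, *The classifying space of a crossed complex*, Math. Proc. Cambridge Philos. Soc. 110 (1991).

[CG] E. Cheng and N. Gurski, *Iterated icons*, Theory Appl. Categ. 29 (2014).

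[ERW] J. Ebert and O. Randal-Williams, *Semisimplicial spaces*, Algebr. Geom. Topol. 19 (2019).

[GH] D. Gepner and R. Haugseng, *Enriched ∞-categories via non-symmetric ∞-operads*, Adv. Math. 279 (2015).

[Hat] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[Hau] R. Haugseng, *Rectification of enriched ∞-categories*, Algebr. Geom. Topol. 15 (2015).

[HHM] G. Heuts, V. Hinich and I. Moerdijk, *On the equivalence between Lurie's model and the dendroidal model for infinity-operads*, Adv. Math. 302 (2016).

[HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[L] A. Lukács, *Dendroidal weak 2-categories*, arXiv:1304.4278.

[MW] I. Moerdijk and I. Weiss, *Dendroidal sets*, Algebr. Geom. Topol. 7 (2007), 1441–1470.

[Sh] M. Shulman, *Not every pseudoalgebra is equivalent to a strict one*, Adv. Math. 229 (2012).

[Si] C. Simpson, *Homotopy types of strict 3-groupoids*, arXiv:math/9810059.

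[W] I. Weiss, *From operads to dendroidal sets*, arXiv:1012.4315.
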